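\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\title{Fast flow asymptotics for SPDEs in $\R^2$ with arbitrary period function and under Dalang's condition}
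\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the fast advection limit of a stochastic reaction-diffusion-advection equation in the plane, with no assumption on the periods of the underlying Hamiltonian flow, and for a class of noises that contains every non-negatively correlated homogeneous noise satisfying Dalang's condition. The limit is the SPDE on a graph of Cerrai and Freidlin if and only if the period is not constant on any interval. In general, it is an SPDE on a graph in which the annuli of constant period are left uncollapsed.
\end{abstract}

\section{Introduction}

Let a substance be carried by a planar incompressible flow with Hamiltonian $H$, while it slowly diffuses and undergoes a random reaction. On the time scale where diffusion and reaction are of order one, its concentration solves
\begin{equation}\label{spde}
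\begin{cases}
\partial_tu_\e=\dfrac12\Delta u_\e+\dfrac1\e\langle\bar\nabla H,\nabla u_\e\rangle+b(u_\e)+g(u_\e)\,\partial_t\W,\\[2mm]
u_\e(0,x)=\varphi(x),\qquad x\in\R^2.
\end{cases}
\end{equation}
Here $\bar\nabla H$ is the skew gradient, $b,g:\R\to\R$ are Lipschitz continuous, and $\W$ is a spatially homogeneous Wiener process with spectral measure $\mu$.

Collapsing each connected component of each level set of $H$ gives a graph $\Gamma$ and a projection $\Pi:\R^2\to\Gamma$. Building on the averaging principle of Freidlin and Wentzell \cite[Chapter 8]{fw}, Cerrai and Freidlin \cite{cf} proved that, in a weighted $L^2$ space $H_\gamma$,
\begin{equation}\label{cflim}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)\circ\Pi|_{H_\gamma}^p=0,\qquad 0<\tau<T,\quad p\ge1,
\end{equation}
where $\bar u$ solves an SPDE on $\Gamma$. They assume that $\mu$ is finite and that the period $T_k(z)$ of the orbit at level $z$ on the $k$-th edge satisfies
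\begin{equation}\label{twist}
T_k'(z)\ne0\quad\text{everywhere}.
\end{equation}
Condition \eqref{twist} fails for every Hamiltonian with two or more saddles (see Remark \ref{r-period}).

The strongest subsequent results that we know are due to Cerrai and Xi \cite{cx}. They prove \eqref{cflim} when $\mu$ has a density in $L^q$, $1<q<\infty$, and point out that one may add a finite measure to $\mu$ and allow finitely many exceptions to \eqref{twist}. They also observe that convergence fails for $H(x)=|x|^2$. With no condition on the period, they treat the linear equation with additive noise, and obtain convergence after integration in time. Condition \eqref{twist} is still in use in the recent paper \cite{cls}.

In the present paper we drop all conditions on the period, and we prove the following.
\begin{itemize}
\item[-] Convergence to the SPDE on $\Gamma$ holds for all initial conditions \emph{if and only if no $T_k$ is constant on an interval}. This is so for every choice of $b$, $g$ and of the noise (Theorem \ref{t-graph}).
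\item[-] For every period function there is a limit in the frame that moves with the flow $\Phi_t$. Namely, $u_\e(t)\circ\Phi_{-t/\e}$ converges in law, uniformly on $[\tau,T]$, to the solution of an SPDE on a space $\Gamma^\sharp$, obtained by collapsing only the orbits that lie outside the annuli of constant period (Theorem \ref{t-main}).
\item[-] Both results hold for the noises of \cite{cf,cx}, and for every noise with non-negative covariance that satisfies Dalang's condition \cite{d}
\begin{equation}\label{dalang}
\int_{\R^2}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty.
\end{equation}
Without \eqref{dalang}, the equation with additive noise has no function-valued mild solution.
\end{itemize}
For the noises of \cite{cf,cx}, and for all the others that we call of short range, convergence takes place in the space $H_\gamma$ of the initial condition. For the remaining ones we lose a subexponential factor in the weight, and we do not know whether this loss is necessary.

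The linear problem is treated by energy methods. The role of the $W^{1,2}$ eigenfunctions of the flow was discovered by Constantin, Kiselev, Ryzhik and Zlato\v s \cite{ckrz}. Zlato\v s \cite{z} showed, in an abstract setting, that solutions spend most of their time near the span of these eigenfunctions, and asked for an effective evolution on that span. Theorem \ref{t-lin} provides one for the flows considered here. The last step of its proof is close in spirit to the study of inviscid invariant measures in \cite{bcg}. An approach to averaging through Dirichlet forms is developed in \cite{br}, and averaging the noise in a moving frame is a familiar idea in resonant averaging \cite{km}.

For the noise, the difficulty is that \eqref{dalang} leaves no room to spare, while the drift is unbounded as $\e\downarrow0$. We control the stochastic convolution by the Fisher information of the transition density. As in the work of Nash \cite{n}, its time integral is an increment of entropy, and an incompressible drift does not appear in this identity. The factorization method used in \cite{cf} needs a positive power of time, which \eqref{dalang} does not provide. We replace it with a concentration inequality and chaining along doubly exponential time scales.

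\section{Notations and preliminaries}

We fix $T\ge1$. Constants denoted by $c$ never depend on $\e$. The norms of $L^q(\R^2)$ and $L^p(\Omega)$ are denoted by $|\cdot|_q$ and $\|\cdot\|_p$.

\subsection{The Hamiltonian and the graph}

We keep the basic assumption of \cite{cf}.

\begin{Hypothesis}\label{H1}
The function $H$ belongs to $C^4(\R^2)$, has bounded second derivatives, and $\min H=0$. Its critical points are finitely many and non-degenerate, with distinct critical values. For some $a>0$ and all large $|x|$, we have $H(x)\ge a|x|^2$, $|\nabla H(x)|\ge a|x|$ and $\Delta H(x)\ge a$.
\end{Hypothesis}

Let $\Phi_r$ be the area preserving flow of $\bar\nabla H$, and set
\[
U(r)f=f\circ\Phi_r,\qquad A=\langle\bar\nabla H,\nabla\rangle,\qquad \cL_\e=\tfrac12\Delta+\e^{-1}A,\qquad K_n=\{H\le n\}.
\]
We denote by $X_\e$, $S_\e(t)$ and $G_\e(t,x,y)$ the diffusion, the semigroup and the transition density associated with $\cL_\e$. Fix a smooth compactly supported $\chi:\R\to[0,1]$, equal to $1$ near $0$. Since $|\nabla H|^2\le c(1+H)$, the cutoffs $\chi_n=\chi(H/n)$ satisfy
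\begin{equation}\label{cut}
A\chi_n=0,\qquad|\nabla\chi_n|^2+|\Delta\chi_n|\le c/n.
\end{equation}

The edges $I_k$ of $\Gamma$ are parametrized by the value $z$ of $H$. For a function $f$ on $\Gamma$ we write $f^\vee=f\circ\Pi$. For a function $u$ on $\R^2$, we write $u^\wedge(z,k)$ for its time average along the periodic orbit $\Pi^{-1}(z,k)$. By \cite[Theorem 8.2.2]{fw}, under Hypothesis \ref{H1} the process $\Pi(X_\e)$ converges in law to a diffusion on $\Gamma$. We denote its generator by $\bar L$ and its semigroup by $\bar S(t)$. We only need the consequence
\begin{equation}\label{fwlim}
\lim_{\e\to0}S_\e(t)f^\vee(x)=(\bar S(t)f)^\vee(x),\qquad f\in C_b(\Gamma),\quad x\in\R^2.
\end{equation}

\begin{Definition}
An \emph{isochronous annulus} is a set $\Pi^{-1}(J)$, where $J\subset\mathring I_k$ is a maximal non-empty open interval on which $T_k$ is constant. We denote by $\I$ the union of all isochronous annuli.
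\end{Definition}

\begin{Remark}\label{r-period}
The period tends to infinity at a saddle. If $H$ has at least two saddles, then, as $\Gamma$ is connected, some edge joins two of them. On that edge $T_k$ has an interior minimum, so \eqref{twist} fails. On the other hand, $\I=\emptyset$ whenever $H$ is real analytic and has a saddle, because then each $T_k$ is analytic and unbounded.
\end{Remark}

\subsection{The noise}

Let $\mu$ be a symmetric tempered measure and $\|f\|_\mu^2=\int|\hat f|^2d\mu$. The process $\W$ is centered Gaussian, with
\[
\E\,\W(t,f_1)\W(s,f_2)=(t\wedge s)\langle f_1,f_2\rangle_\mu .
\]
It is a cylindrical Wiener process on the completion $\mathcal H$ of $C_c^\infty(\R^2)$ for $\|\cdot\|_\mu$. Every noise is taken with its own augmented natural filtration.

\begin{Hypothesis}\label{H2}
The function $M(R)=\sup_{\eta\in\R^2}\mu(\{\xi:|\xi-\eta|\le R\})$ satisfies
\[\int_1^\infty M(R)\,R^{-3}\,dR<\infty.\]
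\end{Hypothesis}

A supremum over translates of $\mu$ appears in a similar role in \cite{p}. \emph{Hypotheses \ref{H1} and \ref{H2} are assumed throughout the paper.}

\begin{Remark}
(i) If $\mu$ is the sum of a finite measure and a measure with density in $L^q$, $1<q<\infty$, then $M(R)\le c(1+R^{2-2/q})$ and Hypothesis \ref{H2} holds.

(ii) Hypothesis \ref{H2} implies \eqref{dalang}. If the covariance $\hat\mu$ is a non-negative measure, as in \cite{d}, the two are equivalent. Indeed, by Parseval's identity $\int e^{-|\xi-\eta|^2/R^2}\mu(d\xi)$ is then largest at $\eta=0$, and $\int_1^\infty e^{-|\xi|^2/R^2}R^{-3}dR\le c/(1+|\xi|^2)$.

(iii) Condition \eqref{dalang} is necessary. For fixed $\e$ and $x$ we have $\mathbb E_x|X_\e(s)-x|\le C\sqrt s$ on $[0,T]$. So the Fourier transform of $G_\e(s,x,\cdot)$ has modulus at least $1/2$ for $|\xi|\le1/(2C\sqrt s)$. Hence the variance $\int_0^t\|G_\e(s,x,\cdot)\|_\mu^2ds$ of the solution with $b=0$, $g=1$ is infinite if \eqref{dalang} fails.
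\end{Remark}

We say that the noise has \emph{short range} if
\begin{equation}\label{short}
\|f\|_\mu\le c\,(|f|_1+|f|_2).
\end{equation}
This holds if $\mu$ is the sum of a finite measure and a measure with bounded density, and hence in case (i) above. It also holds if $\hat\mu$ is a non-negative measure with bounded density outside a compact set.

Let $\vartheta(\ell)$ be the supremum of $\|f\|_\mu^2$ over all $f$ with $|f|_2\le1$ that are supported in a square of side $\ell$. This is a non-decreasing function of $\ell$. For $D\subset\R^2$, we denote by $D'$ the set of points at distance at most $2$ from $D$.

\begin{Lemma}\label{l-sob}
We have $\int_0^1\vartheta(r)\,dr/r<\infty$. Moreover, let $p\ge2$, $0<\ell\le1$, let $D$ be a bounded Borel set, and let $v$ be a random field with $\|v(y)\|_p\le f(y)$, where $f\in W^{1,1}_{loc}$. Then
\begin{equation}\label{sob}
\big\|\,\|\one_Dv\|_\mu\big\|_p\le c\,\vartheta(\ell)^{1/2}\Big(\int_{\R^2}|\nabla f|+\frac1\ell\int_{D'}f\Big).
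\end{equation}
\end{Lemma}

\begin{proof}
A function $f$ supported in a square of side $\ell$ and center $y_0$ is unchanged by multiplication by $\phi((\cdot-y_0)/\ell)$, for a fixed $\phi\in C_c^\infty$. By the Cauchy-Schwarz inequality,
\[
|\hat f(\xi)|^2\le c\,\ell^2\int|\hat f(\eta)|^2\,|\hat\phi(\ell(\xi-\eta))|\,d\eta .
\]
Integrating in $\mu$ and using the decay of $\hat\phi$, we get $\vartheta(\ell)\le c\,\ell^2M(1/\ell)$. The first claim follows.

Next, tile the plane with squares $Q$ of side $\ell$. We have $\|\one_Dv\|_\mu\le\vartheta(\ell)^{1/2}\sum_Q|v|_{L^2(Q)}$, where the sum is over the squares meeting $D$. By the Minkowski inequality and the embedding $W^{1,1}(Q)\subset L^2(Q)$,
\[
\big\|\,|v|_{L^2(Q)}\big\|_p\le|f|_{L^2(Q)}\le c\int_Q\big(|\nabla f|+\ell^{-1}f\big).\qedhere
\]
\end{proof}

For $0<\delta\le1/2$ we define
\[
\beta(\delta)=\vartheta(\delta^{1/4})\log(1/\delta)+\delta^{1/2},\qquad
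\omega(\delta)=8\int_0^{\delta^{1/8}}\vartheta(r)\,\frac{dr}r+4\delta^{1/2}.
\]
Since $\vartheta(\delta^{1/4})\log(1/\delta)\le8\int_{\delta^{1/4}}^{\delta^{1/8}}\vartheta(r)\,dr/r$, we have
\begin{equation}\label{sum}
\sum_{j\ge0}\beta(\delta^{2^j})\le\omega(\delta),\qquad\lim_{\delta\to0}\omega(\delta)=0.
\end{equation}

\subsection{The weights}

A \emph{weight} is a positive $C^2$ function $\gamma$ of $H$, integrable on $\R^2$, such that $\nabla\log\gamma$ and $\Delta\log\gamma$ are bounded. Weights are bounded. Examples are the weights constructed in \cite{cf}, which behave like $e^{-a\sqrt H}$, and $(1+H)^{-a}$ with $a>1$. We put $H_\gamma=L^2(\R^2,\gamma\,dx)$ and
\[
\begin{array}{lll}
\kappa=1,&\gamma_*=\gamma,&\text{if the noise has short range},\\[1mm]
\kappa=(1+H)^{1/4},\quad&\gamma_*=\gamma\exp(-(1+H)^{1/3}),\quad&\text{otherwise}.
\end{array}
\]
Given $\la\ge0$, we also put $\gamma_t=\gamma e^{-\la t\kappa}$. The functions $\gamma_*$ and $\kappa^{-m}\gamma_t$, $m\ge0$, are weights, and $\gamma_*\le c_{\la,m}\kappa^{-m}\gamma_t$ for $t\le T$.

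\section{Functions and operators defined on the space $\Gamma^\sharp$}

Let $\Gamma^\sharp$ be the space obtained from $\R^2$ by identifying the points of $\R^2\setminus\I$ that have the same image under $\Pi$. We regard functions on $\Gamma^\sharp$ as functions $f$ on $\R^2$ with $Pf=f$, where
\[
Pf=f\ \text{ on }\I,\qquad Pf=(f^\wedge)^\vee\ \text{ on }\R^2\setminus\I.
\]
This class is preserved by composition with $b$ and $g$. In $L^2$ and in every $H_\gamma$, the operator $P$ is an orthogonal projection and commutes with the unitary group $U(r)$.

For $\nu\in\R$, consider the following closed subspace of $W^{1,2}(\R^2;\mathbb C)$:
\[
\cV_\nu=\{\phi\in W^{1,2}:A\phi=i\nu\phi\}.
\]
Let $\cE_\nu$ be its closure in $L^2$ and $P_\nu$ the orthogonal projection onto $\cE_\nu$. On $\cE_\nu$ we have $U(r)=e^{i\nu r}$, so these spaces are mutually orthogonal.

\begin{Proposition}
The space $\cE=\bigoplus_\nu\cE_\nu$ is the range of $P$ in $L^2$, and $P_0f=(f^\wedge)^\vee$.
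\end{Proposition}

\begin{proof}
The sets $\Pi^{-1}(\mathring I_k)$ cover $\R^2$ up to a null set. Each carries coordinates $(z,\theta)\in\mathring I_k\times\R/\Z$, of class $C^2$, in which $dx=T_k(z)\,dz\,d\theta$ and $A=T_k(z)^{-1}\partial_\theta$. If $\phi\in\cV_\nu$, its Fourier coefficients $\phi_n(z)$ in $\theta$ are in $W^{1,2}_{loc}$, hence continuous, and
\[(2\pi n/T_k(z)-\nu)\,\phi_n(z)=0.\]
If $n\ne0$ and $\phi_n(z)\neq0$, then $\nu\ne0$ and $T_k$ is constant near $z$. Thus $P\phi=\phi$, and $\phi=(\phi^\wedge)^\vee$ if $\nu=0$.

Conversely, every $a\in C^1_c(\mathring I_k)$ defines an element of $\cV_0$. If $T_k$ is constant on $J$ and $a\in C_c^1(J)$, then $a(z)e^{2\pi in\theta}\in\cV_{2\pi n/T_k}$. These functions span a dense subspace of the range of $P$.
\end{proof}

Let $S^{(\nu)}(t)$ be the self-adjoint semigroup on $\cE_\nu$ associated with the closed form $\frac12|\nabla\phi|_2^2$, $\phi\in\cV_\nu$. We define
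\[
S^\sharp(t)=\sum_\nu S^{(\nu)}(t)P_\nu,
\]
and denote by $L^\sharp$ the generator of this semigroup on $\cE$. The operator $S^\sharp(t)$ preserves real functions, commutes with $U(r)$ and $P_0$, and satisfies $S^\sharp(t)=PS^\sharp(t)P$. On $\cE_0$ it will turn out to be $\bar S(t)$. On the functions $a(z)e^{2\pi in\theta}$ above, with $a\in C_c^2(J)$, the operator $L^\sharp$ is the average of $\frac12U(-r)\Delta U(r)$ over one period.

\section{The semigroup $S_\e(t)$ in weighted spaces}

For $\la\ge0$ and $\psi\ge0$, let
\[
S^\la_\e(t)\psi(x)=\mathbb E_x\Big[\psi(X_\e(t))\exp\Big(\la\int_0^t\kappa(X_\e(s))\,ds\Big)\Big].
\]
For $\la=0$, bounds like the following ones are found in \cite{cf,cx}.

\begin{Lemma}\label{l-nash}
Let $\gamma$ be a weight, not required here to be integrable, and let $\la\geq0$. There is $c$ such that, for $0\le s<t\le T$ and $\psi\ge0$,
\begin{equation}\label{nash}
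\int\gamma_t\,S_\e^\la(t-s)\psi\le e^{c(t-s)}\int\gamma_s\psi,\qquad
\gamma_t\,S_\e^\la(t-s)\psi\le\frac c{t-s}\int\gamma_s\psi.
\end{equation}
Moreover, if $\int\gamma\psi<\infty$, then
\begin{equation}\label{tail}
\lim_{n\to\infty}\ \sup_{\e>0,\ t\le T}\int_{K_n^c}\gamma_t\,S_\e^\la(t)\psi=0.
\end{equation}
\end{Lemma}

\begin{proof}
By approximation, it suffices to prove \eqref{nash} for $\psi\in C_c^\infty$ and for the process killed on leaving a large ball. Let $\phi=-\log\gamma_t$ and $f(t)=\gamma_tS^\la_\e(t-s)\psi$. As $A\phi=0$ and $\partial_t\phi=\la\kappa$,
\[
\partial_tf=\cL_\e f+\langle\nabla\phi,\nabla f\rangle+\tfrac12(\Delta\phi+|\nabla\phi|^2)f .
\]
Since $\nabla\phi$ and $\Delta\phi$ are bounded and the drift is divergence free, integration by parts gives
\[
\tfrac d{dt}|f|_1\le c|f|_1,\qquad\tfrac d{dt}|f|_2^2\le-|\nabla f|_2^2+c|f|_2^2 .
\]
This proves the first bound. By Nash's inequality $|f|_2^4\le c|f|_1^2|\nabla f|_2^2$, the evolution maps $L^1$ to $L^2$ with norm at most $c(t-s)^{-1/2}$. The adjoint equation obeys the same two differential inequalities, so the same bound holds from $L^2$ to $L^\infty$. Composing the two gives the second bound.

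For compactly supported $\psi$, \eqref{tail} follows from the first bound applied with $(1+H)\gamma$. The general case follows by approximation in $L^1(\gamma\,dx)$.
\end{proof}

In particular, $G_\e(t,x,y)\le c/t$, and $S_\e(t)$ is bounded on $L^1(\gamma\,dx)$ and $H_\gamma$, uniformly in $\e$ and $t\le T$. By interior regularity, if $\int\gamma\psi<\infty$, then $h=S_\e^\la(\cdot)\psi$ is a classical solution of $\partial_th=(\cL_\e+\la\kappa)h$ for $t>0$.

For fixed $\e$ and $x$, we write $w_s=G_\e(s,x,\cdot)$. We put $w_s^\circ=(w_s-1)_+$ if the noise has short range, and $w_s^\circ=w_s$ otherwise.

\begin{Lemma}\label{l-fisher}
The function $I(s)=\int|\nabla w^\circ_s|^2/w_s$ satisfies, with $c$ independent of $x$,
\[
\int_\delta^TI(s)\,ds\le c\log(\kappa(x)/\delta),\qquad0<\delta\le1/2 .
\]
\end{Lemma}

\begin{proof}
Let $F(r)=(r\log r-r+1)\one_{\{r>1\}}$ in the short range case, and $F(r)=r\log r$ otherwise. Since $w_s\le c/s$, we have $\int F(w_s)_+\le\log_+(c/s)$. In the first case $F\ge0$. In the second case we use $r\log(1/r)\le r\log(1/\rho)+\rho$, with $\rho=(1+H)^{-2}$. Together with Jensen's inequality and $\mathbb E_xH(X_\e(s))\le H(x)+cs$, it gives
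\[
\int F(w_s)_-\le c+2\log(1+H(x)+cT)\le c+8\log\kappa(x).
\]
Now $w$ is a positive solution of $\partial_sw=\frac12\Delta w-\e^{-1}Aw$, so \eqref{cut} yields
\[
\frac d{ds}\int F(w_s)\chi_n=-\frac12\int\frac{|\nabla w_s^\circ|^2}{w_s}\,\chi_n+\frac12\int F(w_s)\Delta\chi_n .
\]
We integrate over $[\delta,T]$ and let $n\to\infty$.
\end{proof}

\section{The limiting result for the linear deterministic problem}

\begin{Theorem}\label{t-lin}
For every $f\in L^2(\R^2)$ and $0<\tau<T$,
\[
\lim_{\e\to0}\sup_{t\in[\tau,T]}|S_\e(t)f-U(t/\e)S^\sharp(t)f|_2=0 .
\]
If $Pf=f$, one can take $\tau=0$.
\end{Theorem}

\begin{proof}
Let $f_\e(t)=S_\e(t)f$. Using the cutoffs \eqref{cut}, we obtain
\begin{equation}\label{energy}
|f_\e(t)|_2^2+\int_0^t|\nabla f_\e|_2^2\,ds=|f|_2^2 .
\end{equation}
Fix $\nu$ and set $v_\e(t)=e^{-i\nu t/\e}f_\e(t)$. For $\phi\in W^{1,2}$ with $A\phi\in L^2$, the same cutoffs give
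\begin{equation}\label{weak}
\langle v_\e(t),\phi\rangle=\langle f,\phi\rangle-\frac12\int_0^t\langle\nabla v_\e,\nabla\phi\rangle\,ds-\frac1\e\int_0^t\langle v_\e,(A-i\nu)\phi\rangle\,ds .
\end{equation}

\emph{Step 1: weak convergence.} Let $v$ be a weak limit point of $v_\e$ in $L^2(0,T;W^{1,2})$. Multiplying \eqref{weak} by $\e$, we see that $v(t)\in\cV_\nu$ for almost every $t$. For $\phi\in\cV_\nu$ the last term of \eqref{weak} vanishes, so $v$ is the unique variational solution
\[v(t)=S^{(\nu)}(t)P_\nu f.\]
For such $\phi$ the functions $\langle v_\e(\cdot),\phi\rangle$ are equicontinuous. Hence they converge to $\langle v(\cdot),\phi\rangle$ uniformly on $[0,T]$. By density, this holds uniformly for $\phi$ in compact subsets of $\cE_\nu$.

\emph{Step 2: the case $f\in\cE$.} We may assume $f\in\cE_\nu$. Then $v$ also satisfies \eqref{energy}, and therefore
\[
|v_\e(t)-v(t)|_2^2\le2|f|_2^2-2\,\mathrm{Re}\Big(\langle v_\e(t),v(t)\rangle+\int_0^t\langle\nabla v_\e,\nabla v\rangle\,ds\Big).
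\]
The set $v([0,T])$ is compact and the last integrals are equicontinuous in $t$. By Step 1, the right side tends to zero uniformly on $[0,T]$.

\emph{Step 3: the case $f\perp\cE$.} We claim that
\begin{equation}\label{claim}
\lim_{\e\to0}\int_0^T|\langle f_\e(t),\phi\rangle|^2dt=0,\qquad\phi\in L^2 .
\end{equation}
For $\phi\in\cE$ this follows from Step 1. To treat $\phi\perp\cE$, consider the non-negative operators
\[
C_\e\phi=\int_0^T\langle\phi,f_\e(t)\rangle f_\e(t)\,dt .
\]
By \eqref{energy}, their traces and their norms from $L^2$ to $W^{1,2}$ are bounded. So any limit point $C$ in the weak operator topology is non-negative, has finite trace, and has range in $W^{1,2}$. For $\phi,\psi\in C_c^1$, we differentiate $\langle\phi,f_\e\rangle\langle f_\e,\psi\rangle$ by means of \eqref{weak} with $\nu=0$, and integrate over $[0,T]$. This gives
\[
\langle C_\e A\phi,\psi\rangle+\langle C_\e\phi,A\psi\rangle=O(\e).
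\]
As $U(r)$ preserves $C^1_c$, it follows that $\langle CU(r)\phi,U(r)\psi\rangle$ is constant in $r$. Thus $C$ commutes with $U(r)$. Each eigenspace of $C$ with positive eigenvalue is then a finite-dimensional $U$-invariant subspace of $W^{1,2}$, and so is spanned by elements of the spaces $\cV_\nu$. Hence $C=0$ on $\cE^\perp$, and \eqref{claim} follows.

Cover $K_n$ with finitely many squares $Q$ of a grid of side $\ell$. By the Poincar\'e inequality and \eqref{energy},
\[
\int_0^T|f_\e|_2^2\,dt\le\frac1{\ell^{2}}\sum_Q\int_0^T|\langle f_\e,\one_Q\rangle|^2dt+c\,\ell^2|f|_2^2+\int_0^T\!\!\int_{K_n^c}S_\e(t)|f|^2\,dx\,dt .
\]
By \eqref{claim}, and \eqref{tail} with $\gamma=1$ and $\la=0$, the left side tends to zero. Since $|f_\e(t)|_2$ is non-increasing, it tends to zero uniformly on $[\tau,T]$.
\end{proof}

\section{Some consequences of Theorem \ref{t-lin}}

In the moving frame, the evolution operators are
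\[
R_\e(t,s)=U(-t/\e)S_\e(t-s)U(s/\e)\quad(\e>0),\qquad R_0(t,s)=S^\sharp(t-s).
\]

\begin{Corollary}\label{c-weight}
Let $\gamma$ be a weight and $q\in\{1,2\}$. The operators $R_\e(t,s)$, $\e\ge0$, are positive, preserve constants, and are uniformly bounded and strongly continuous on $L^q(\gamma\,dx)$. In this space, as $\e\to0$,
\begin{enumerate}
\item $R_\e(t,0)f\to R_0(t,0)f$ for every $f$ and $t>0$;
\item $R_\e(t,s)f\to R_0(t,s)f$ uniformly in $t\in[s,T]$, if $Pf=f$.
\end{enumerate}
Moreover, $S^\sharp(t)f^\vee=(\bar S(t)f)^\vee$ for $f\in C_b(\Gamma)$. In particular, $\bar S(t)$ extends to all $f$ with $f^\vee\in H_\gamma$.
\end{Corollary}

\begin{proof}
In $L^2$, the first limit is Theorem \ref{t-lin}. The second follows from it for $f\in\cE_\nu$, where $U(s/\e)$ is a scalar, and hence for $f\in\cE$. Now $L^2$ is continuously and densely embedded in $L^q(\gamma\,dx)$, and by truncation $\cE$ is dense in $\{f:Pf=f\}$. So the uniform bounds of Lemma \ref{l-nash} pass to $R_0$, and the limits and the strong continuity extend by density. The last identity follows from \eqref{fwlim}, because $U(t/\e)$ fixes $S^\sharp(t)f^\vee$.
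\end{proof}

The bound $c/(t-s)$ from $L^1$ to $L^\infty$ also passes to the limit. Hence, for all $\e\ge0$, the operator $R_\e(t,s)$ has a kernel $0\le q_\e(t,s,x,y)\le c/(t-s)$. The kernel $q_0$ is a function on $\Gamma^\sharp$ in both $x$ and $y$.

\begin{Corollary}\label{c-kernel}
For $0<\delta<t\leq T$ and every $n$, we have $q_\e(t,\cdot)\to q_0(t,\cdot)$ in $L^2((0,t-\delta)\times K_n\times K_n)$.
\end{Corollary}

\begin{proof}
Let $Q_0\supset K_n$ be a square. Since $U$ commutes with $S^\sharp$ and $\one_{K_n}$, it suffices to show that, in the Hilbert-Schmidt norm,
\[
\int_\delta^T\big\|\one_{K_n}\big(S_\e(r)-U(r/\e)S^\sharp(r)\big)\one_{Q_0}\big\|_{HS}^2\,dr\to0 .
\]
Divide $Q_0$ into squares of side $\ell$, and let $\pi_\ell$ be the orthogonal projection onto the span of their indicators. With $\pi_\ell$ in place of $\one_{Q_0}$, the limit follows from Theorem \ref{t-lin}. The Poincar\'e inequality and the energy identity for $G_\e(\cdot,x,\cdot)$ give
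\[
\int_\delta^T\|\one_{K_n}S_\e(r)(\one_{Q_0}-\pi_\ell)\|_{HS}^2\,dr\le c\,\ell^2\int_{K_n}|G_\e(\delta,x,\cdot)|_2^2\,dx\le c_n\ell^2/\delta .
\]
The same integral for $U(r/\e)S^\sharp(r)$ does not depend on $\e$, and tends to zero with $\ell$ by dominated convergence.
\end{proof}

Fix now a weight $\gamma$ and $\varphi\in H_\gamma$. For $\e\ge0$ and $\la\ge2$, let $h_\e=\sum_{m\ge0}\la^mh_\e^{(m)}$, where
\[
h_\e^{(0)}(t)=R_\e(t,0)(1+\varphi^2),\qquad h_\e^{(m)}(t)=\int_0^tR_\e(t,s)\big[\kappa\,h_\e^{(m-1)}(s)\big]ds .
\]
For $\e>0$, expanding the exponential shows that $h_\e(t)=U(-t/\e)S^\la_\e(t)(1+\varphi^2)$.

\begin{Corollary}\label{c-h}
For $t>0$, we have $h_\e(t)\to h_0(t)$ in $L^1(\gamma_*dx)$. Moreover, uniformly in $\e\ge0$ and $0<s<t\le T$,
\begin{equation}\label{hb}
1\le h_\e(t)\le\frac c{t\,\gamma_t},\qquad\int\gamma_th_\e(t)\le c,\qquad\lim_{n\to\infty}\int_{K_n^c}\gamma_th_\e(t)=0,
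\end{equation}
and $R_\e(t,s)h_\e(s)\le e^{-\la(t-s)}h_\e(t)$.
\end{Corollary}

\begin{proof}
By induction and Corollary \ref{c-weight}, $h_\e^{(m)}(t)$ is uniformly bounded in $L^1(\kappa^{-m}\gamma\,dx)$ and converges there to $h_0^{(m)}(t)=Ph_0^{(m)}(t)$. Also
\[\la^mh_\e^{(m)}(t)\le2^{-m}U(-t/\e)S_\e^{2\la}(t)(1+\varphi^2),\]
so the series converges in $L^1(\gamma_*dx)$ uniformly in $\e$. This proves the convergence. The bounds hold for $\e>0$ by Lemma \ref{l-nash} and $\kappa\ge1$, and they pass to the limit.
\end{proof}

\section{The stochastic convolution}

\subsection{An estimate that is uniform in the drift}

Fix $\e>0$ and $\la\ge2$. A \emph{majorant} is a positive function $h\in C^{1,2}((0,T]\times\R^2)$ such that $(\partial_t-\cL_\e)h\ge\la\kappa h$. Given a measurable random field $v$, a point $(t,x)$, a bounded Borel set $D$ and $0<s_1<s_2$, we put
\[
\Sigma(s_1,s_2,D)=\Big\|\int_{s_1\wedge t}^{s_2\wedge t}\big\|G_\e(s,x,\cdot)\one_D\,v(t-s)\big\|_\mu^2\,ds\Big\|_{p/2}.
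\]
We refer to the variable $s$ in this integral as the \emph{lag}.

\begin{Proposition}\label{p-key}
There is $c$, depending only on $H$, $\mu$ and $T$, with the following property. If $p\ge2$, $h$ is a majorant and $\|v\|_p^2\le h$, then for $\delta\le1/2$ and $\ell\le1$
\begin{align}
\Sigma(s_1,T,D)&\le c\,\omega(1/\la)\,h(t,x),\label{k1}\\
\Sigma(\delta^2,2\delta,D)&\le c\,(\beta(\delta)+\delta\kappa(x))\,h(t,x),\label{k2}\\
\Sigma(s_1,2\delta,D)&\le c\,(\omega(\delta)+\delta\kappa(x))\,h(t,x),\label{k3}\\
\Sigma(\delta,T,D)&\le c\,\vartheta(\ell)\log\frac{\kappa(x)}\delta\,h(t,x)+\frac c{\ell^2}\int_0^tS_\e(t-s)[\one_{D'}h(s)](x)\,ds.\label{k4}
\end{align}
\end{Proposition}

\begin{proof}
Let $N=\sqrt h$, so that $(\partial_t-\cL_\e)N\ge|\nabla N|^2/(2N)$. In integrals against $w_s$, the functions $h$ and $N$ are evaluated at time $t-s$. It\^o's formula, localization and Fatou's lemma give
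\begin{equation}\label{super}
\int w_sh\le e^{-\la s}h(t,x),\qquad\la\int_0^t\!\!\int w_s\kappa h\le h(t,x),\qquad\int_0^t\!\!\int w_s\frac{|\nabla N|^2}N\le2N(t,x).
\end{equation}
In particular $\int w_sN\le N(t,x)$, and by the Cauchy-Schwarz inequality
\begin{equation}\label{gradN}
\int_0^t\Big(\int w_s|\nabla N|\Big)^2ds\le2h(t,x).
\end{equation}

We apply \eqref{sob} to $w_s^\circ v(t-s)$, with $f=w_s^\circ N$. Note that $(\int N|\nabla w_s^\circ|)^2\le I(s)\,h(t,x)$. In the short range case there is also the term $(w_s\wedge1)\one_Dv(t-s)$. By \eqref{short}, its contribution is at most $c(\int_Dw_sh)^{1/2}$. Hence
\[
\big\|\,\|w_s\one_Dv(t-s)\|_\mu\big\|_p^2\le c\,\vartheta(\ell)\Big[I(s)\,h(t,x)+\Big(\int w_s|\nabla N|\Big)^2\Big]+\frac c{\ell^2}\,r(s),
\]
where $r(s)=\int_{D'}w_sh$ in the short range case, and $r(s)=(\int_{D'}w_sN)^2$ otherwise. By Lemma \ref{l-fisher} and \eqref{gradN}, for $s_1\le1/2$,
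\begin{equation}\label{master}
\Sigma(s_1,s_2,D)\le c\,\vartheta(\ell)\log\frac{\kappa(x)}{s_1}\,h(t,x)+\frac c{\ell^2}\int_0^{s_2\wedge t}r(s)\,ds .
\end{equation}
In both cases $r(s)\le\int_{D'}w_sh\le h(t,x)$, and \eqref{k4} follows.

Since $\cL_\e\kappa^{-1}\le c\,\kappa^{-1}$, we have $\int w_s\kappa^{-1}\le c/\kappa(x)$. So, in both cases, $r(s)\le c\,\kappa(x)^{-1}\int w_s\kappa h$, and by \eqref{super}
\begin{equation}\label{rint}
\int_0^{s_2\wedge t}r(s)\,ds\le c\min\Big(s_2,\frac1{\la\kappa(x)}\Big)h(t,x).
\end{equation}

Suppose first that $\delta\kappa(x)\le1$. Taking $s_1=\delta^2$ and $\ell=\delta^{1/4}$ in \eqref{master}, we get $\Sigma(\delta^2,2\delta,D)\le c\,\beta(\delta)h(t,x)$. We apply this to each $\delta^{2^j}$, $j\geq0$, and use \eqref{sum}. This gives $\Sigma(s_1,2\delta,D)\le c\,\omega(\delta)h(t,x)$ for all $s_1>0$.

For the particular value $\delta=1/(\la\kappa(x))$, the same choice of $\ell$ and \eqref{rint} give $\Sigma(\delta^2,T,D)\le c\,\beta(\delta)h(t,x)$. Adding the last two bounds proves \eqref{k1}. Finally, if $\delta\kappa(x)>1$, then \eqref{k2} and \eqref{k3} follow from \eqref{k1}.
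\end{proof}

\subsection{The noise in the moving frame}

For $\e>0$ and for predictable $F\in L^2(\Omega\times(0,T)\times K_n)$, extended by zero outside $K_n$, we set
\[
\W_\e(F)=\int_0^T\W\big(ds,U(s/\e)F(s)\big),\qquad[F]_\e=\int_0^T\|U(s/\e)F(s)\|_\mu^2\,ds .
\]
Let $L^2_\sharp(K_n)$ be the space of real functions in $\cE$ that vanish outside $K_n$. For $f$ in this space, $r\mapsto U(r)f$ is almost periodic in $L^2(K_n)$, where $\|\cdot\|_\mu\le c_n|\cdot|_2$. Therefore the limit
\[
\|f\|_\sharp^2=\lim_{R\to\infty}\frac1R\int_0^R\|U(r)f\|_\mu^2\,dr
\]
exists. We denote by $\W^\sharp=\W_0$ the Wiener process indexed by $\bigcup_nL^2_\sharp(K_n)$ with $\E\,\W_0(t,f)^2=t\|f\|_\sharp^2$. Its stochastic integrals are written $\W_0(F)$, and $[F]_0=\int_0^T\|F(s)\|_\sharp^2ds$. We have
\begin{equation}\label{qv}
[F]_\e\le c_n\int_0^T|F(s)|_2^2\,ds\quad(\e\ge0),\qquad\lim_{\e\to0}[F]_\e=[F]_0\quad\text{for }F\in L^2(0,T;L^2_\sharp(K_n)).
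\end{equation}
The limit is clear for step functions, and extends by density.

\begin{Definition}
A \emph{coupling} along a sequence $\e\to0$ is a probability space that carries $\W_0$ and a copy of each $\W_\e$, such that $\W_\e(F)\to\W_0(F)$ in $L^2(\Omega)$ for all $n$ and all deterministic $F\in L^2(0,T;L^2_\sharp(K_n))$.
\end{Definition}

Couplings exist along every sequence. Indeed, take a countable family $(F_i)$ that contains a dense subset of each of these spaces. By \eqref{qv}, the Gaussian sequences $(\W_\e(F_i))_i$ converge in law. Skorokhod's theorem makes the convergence almost sure, and hence in $L^2$ for each $i$. Each noise is then completed by sampling from its conditional law given these variables.

If $\I=\emptyset$, then $U(r)$ is the identity on $\cE$. In this case \emph{the original probability space is a coupling}, and $\W_0$ is the restriction of $\W$ to functions of $\Pi$. This is the noise $\bar\W$ on the graph used in \cite{cf,cx}.

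\begin{Lemma}\label{l-int}
Let $F_\e\to F_0$ in $L^2(\Omega\times(0,T)\times K_n)$, with $PF_0=F_0$. Then $[F_\e]_\e\to[F_0]_0$ in $L^1(\Omega)$. If the space is a coupling and each $F_\e$ is predictable for $\W_\e$, then $\W_\e(F_\e)\to\W_0(F_0)$ in $L^1(\Omega)$.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{qv}. For the second, divide $(0,T]$ into $m$ equal intervals. Let $J_mF$ vanish on the first one. On each later interval, let it be the mean of $F$ over the preceding interval, projected onto the first $m$ vectors of an orthonormal basis of $L^2_\sharp(K_n)$. The map $J_m$ is a contraction in $L^2$ and preserves predictability, and $J_mF_0\to F_0$. By \eqref{qv},
\[
\lim_{m\to\infty}\limsup_{\e\to0}\big(\|\W_\e(F_\e-J_mF_\e)\|_2+\|\W_0(F_0-J_mF_0)\|_2\big)=0 .
\]
Finally, $\W_\e(J_mF_\e)$ is a finite sum of products of two factors, each converging in $L^2(\Omega)$ to the corresponding factor of $\W_0(J_mF_0)$.
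\end{proof}

\subsection{Construction of the convolution}

For $\e\ge0$ and $p,\la\ge2$, let $\X_\e^{p,\la}$ be the Banach space of predictable random fields with finite norm
\[
\sup_{0<t\le T}\ \operatorname*{ess\,sup}_{x}\ \|v(t,x)\|_p\,h_\e(t,x)^{-1/2}.
\]
When $\e=0$ we also require $Pv=v$. As usual, we identify modifications and choose predictable versions. For $v\in\X_\e^{p,\la}$ we define
\[
Z_\e^nv(t,x)=\W_\e(F_\e^{n,x}),\qquad F_\e^{n,x}(s,y)=\one_{\{s<t-1/n\}}\one_{K_n}(y)\,q_\e(t,s,x,y)\,v(s,y).
\]
Suppose that $v_\e\to v_0$ in $L^2(\Omega\times(0,T)\times K_n)$. The truncated kernels are uniformly bounded, so Corollary \ref{c-kernel} shows that the corresponding integrands satisfy, for every $m$,
\begin{equation}\label{Fconv}
\int_{K_m}\E\int_0^T|F_\e^{n,x}(s)-F_0^{n,x}(s)|_2^2\,ds\,dx\to0 .
\end{equation}
If $Pv_0=v_0$, Lemma \ref{l-int} therefore applies for almost every $x$, along a subsequence of any given sequence.

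\begin{Proposition}\label{p-Z}
For every $t$ and $m$, $Z_\e^nv(t)$ has a limit $Z_\e v(t)$ in $L^2(\Omega\times K_m)$ as $n\to\infty$. The convergence is uniform in $\e\ge0$ and in $v$ in the unit ball of $\X_\e^{p,\la}$. The operators $Z_\e^n$ and $Z_\e$ have norm at most $c_p\,\omega(1/\la)^{1/2}$ on $\X_\e^{p,\la}$.
\end{Proposition}

\begin{proof}
Let $\e>0$. Returning to the fixed frame, we apply Proposition \ref{p-key} with the majorant $S_\e^\la(\cdot)(1+\varphi^2)$. By \eqref{k1},
\begin{equation}\label{Z1}
\|[F_\e^{n,x}]_\e\|_{p/2}\le c\,\omega(1/\la)\,h_\e(t,x).
\end{equation}
For $n'>n>1/\delta$, we use \eqref{k3} for lags below $\delta$, and \eqref{k4} with $D=K_{n'}\setminus K_n$ for the others. By Lemma \ref{l-nash},
\begin{equation}\label{Z2}
\int_{K_m}\E\,[F_\e^{n',x}-F_\e^{n,x}]_\e\,dx\le c_m\Big(\omega(\delta)+\vartheta(\ell)\log\frac1\delta+\frac{o_n}{\ell^2}\Big),
\end{equation}
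where $o_n\to0$ does not depend on $\e$ or $v$. The right side is made small by choosing $\delta$, then $\ell$, then $n$.

These two estimates do not use adaptedness. Given $v$ in the unit ball of $\X_0^{p,\la}$, we apply them to $v_\e=v\min(1,(h_\e/h_0)^{1/2})$. By Corollary \ref{c-h}, $v_\e\to v$ in every $L^2(\Omega\times(0,T)\times K_n)$. Then \eqref{Fconv}, Lemma \ref{l-int} and Fatou's lemma give \eqref{Z1} and \eqref{Z2} for $\e=0$ as well. We conclude by the It\^o isometry and the Burkholder-Davis-Gundy inequality.
\end{proof}

\section{From the SPDE on $\R^2$ to the SPDE on $\Gamma^\sharp$}

In terms of $\tilde u_\e(t)=U(-t/\e)u_\e(t)$, the mild form of \eqref{spde} is
\begin{equation}\label{mild}
\tilde u_\e(t)=R_\e(t,0)\varphi+\int_0^tR_\e(t,s)\,b(\tilde u_\e(s))\,ds+Z_\e[g(\tilde u_\e)](t).
\end{equation}
For $\e=0$ we write $u^\sharp=\tilde u_0$. Then \eqref{mild} is the mild form of the following equation on $\Gamma^\sharp$:
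\begin{equation}\label{limit}
\partial_tu^\sharp=L^\sharp u^\sharp+b(u^\sharp)+g(u^\sharp)\,\partial_t\W^\sharp,\qquad u^\sharp(0)=P\varphi .
\end{equation}

\begin{Definition}
For $\e\ge0$, a \emph{mild solution} is a solution of \eqref{mild} that belongs to $\X_\e^{2,\la}$ for some $\la$.
\end{Definition}

By Corollary \ref{c-h} and Jensen's inequality, $|R_\e(t,0)\varphi|\le h_\e(t)^{1/2}$, and the map $v\mapsto\int_0^\cdot R_\e(\cdot,s)v(s)\,ds$ has norm at most $2/\la$ on $\X_\e^{p,\la}$. By Proposition \ref{p-Z}, there is $\la_p$ such that the right side of \eqref{mild} is $\frac12$-Lipschitz on $\X_\e^{p,\la}$, for all $\la\ge\la_p$ and $\e\ge0$. Since $h_\e$ increases with $\la$, there is a unique mild solution, and
\begin{equation}\label{mom}
\|\tilde u_\e(t,x)\|_p^2\le c_p\,h_\e(t,x),\qquad\la\ge\la_p,\quad\e\ge0 .
\end{equation}
The constants $\la_p$ and $c_p$ do not depend on $\varphi$ or $\gamma$. The solution is the limit of the Picard iterates, so it agrees with the solutions of \cite{cf,cx} in the cases treated there.

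\begin{Theorem}\label{t-main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $b$ and $g$ be Lipschitz continuous, $\gamma$ a weight, $\varphi\in H_\gamma$ and $0<\tau<T$. Then $u_\e$ and $u^\sharp$ have modifications in $C((0,T];H_{\gamma_*})$, and $t\mapsto u_\e(t)\circ\Phi_{-t/\e}$ converges in law to $u^\sharp$ in $C([\tau,T];H_{\gamma_*})$. More precisely, on every coupling and for every $p\ge1$,
\begin{equation}\label{main}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)\circ\Phi_{-t/\e}-u^\sharp(t)|_{H_{\gamma_*}}^p=0 .
\end{equation}
\end{Theorem}

\begin{proof}
We write $|\cdot|$ for the norm of $H_{\gamma_*}$, and $\mathbb D$ for the dyadic rationals. Put $\delta_j=2^{-2^j}$, $\tilde u_\e(0)=\varphi$ for $\e>0$, and
\[
Y_\e(s,t)=\tilde u_\e(t)-R_\e(t,s)\tilde u_\e(s).
\]
We use two lemmas, which are proved in Section \ref{s-proofs}.

\begin{Lemma}\label{l-fixed}
On every coupling, $\tilde u_\e(t)\to\tilde u_0(t)$ in $L^p(\Omega;H_{\gamma_*})$ for all $t\in(0,T]$ and $p\ge1$.
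\end{Lemma}

\begin{Lemma}\label{l-unif}
For $\tau>0$, let $\Theta_{\e,J}$ be the supremum of $|Y_\e(s,t)|$ over all $s\in\delta_J\Z$ and $t\in\mathbb D$ with $\tau\le s\le t\le T$ and $t-s<2\delta_J$. Then, for every $p\ge1$,
\[
\lim_{J\to\infty}\sup_{\e>0}\|\Theta_{\e,J}\|_p=0 .
\]
\end{Lemma}

For $\e>0$, the semigroup law shows that $Y_\e(s,t)$ is the sum of the two integrals in \eqref{mild}, restricted to $(s,t)$. By \eqref{k3}, \eqref{mom} and \eqref{hb},
\begin{equation}\label{incr}
\E\,|Y_\e(s,t)|^2\le c\,\omega(\delta),\qquad0\le t-s\le\delta\le1/2 .
\end{equation}
By Lemma \ref{l-fixed}, Corollary \ref{c-weight} and Fatou's lemma, \eqref{incr} and Lemma \ref{l-unif} also hold for $\e=0$.

Fix $\e\ge0$. The map $t\mapsto R_\e(t,s)\tilde u_\e(s)$ is continuous, so \eqref{incr} shows that $\tilde u_\e$ is continuous in probability. Any two times at distance less than $\delta_J$ lie in a common interval $[s,s+2\delta_J)$ with $s\in\delta_J\Z$. Hence, by Lemma \ref{l-unif}, $\tilde u_\e$ is almost surely uniformly continuous on $\mathbb D\cap[\tau,T]$, for every $\tau>0$. This gives the continuous modifications.

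Now apply Lemma \ref{l-unif} with $\tau/2$ in place of $\tau$. If $\delta_J<\tau/2$, then
\begin{multline*}
\sup_{t\in[\tau,T]}|\tilde u_\e(t)-\tilde u_0(t)|\le\Theta_{\e,J}+\Theta_{0,J}\\
+\sum_{s\in\delta_J\Z\cap[\tau/2,T]}\Big(c\,|\tilde u_\e(s)-\tilde u_0(s)|+\sup_{t\in[s,T]}\big|(R_\e(t,s)-R_0(t,s))\tilde u_0(s)\big|\Big).
\end{multline*}
For fixed $J$ the sum tends to zero in $L^p(\Omega)$, by Lemma \ref{l-fixed}, Corollary \ref{c-weight} and dominated convergence. Letting $J\to\infty$ proves \eqref{main}. Convergence in law follows, because couplings exist along every sequence.
\end{proof}

We can now say exactly when the limit lives on the graph. Recall that $\gamma_*=\gamma$ for short range noises, and in particular for those of \cite{cf,cx}.

\begin{Theorem}\label{t-graph}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $b$ and $g$ be Lipschitz continuous and let $\gamma$ be a weight.
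\begin{enumerate}
\item Suppose that no $T_k$ is constant on an interval. Then, for all $\varphi\in H_\gamma$, $p\ge1$ and $0<\tau<T$, on the original probability space,
\[
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)^\vee|_{H_{\gamma_*}}^p=0,
\]
where $\bar u$ is the mild solution on $\Gamma$ of
\begin{equation}\label{graph}
\partial_t\bar u=\bar L\bar u+b(\bar u)+g(\bar u)\,\partial_t\bar\W,\qquad\bar u(0)=\varphi^\wedge .
\end{equation}
\item Suppose that some $T_k$ is constant on an interval. Then there is $\varphi\in C_c(\R^2)$ such that, for all sufficiently small $t>0$,
\[
\lim_{\e\to0}\E\,|u_\e(t)-(u_\e(t)^\wedge)^\vee|_{H_{\gamma_*}}^2>0 .
\]
In particular, $u_\e(t)$ does not converge to any random function on $\Gamma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\I=\emptyset$, then $S^\sharp(t)f=(\bar S(t)f^\wedge)^\vee$ by Corollary \ref{c-weight}, and the original space is a coupling with $\W^\sharp=\bar\W$. Thus \eqref{limit} is \eqref{graph}, and $u^\sharp=\bar u^\vee$. Since $U(t/\e)$ is an isometry that fixes $\bar u(t)^\vee$, the first claim is \eqref{main}.

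If $\I\ne\emptyset$, take $\varphi=a(z)\cos2\pi\theta\ne0$, supported in an isochronous annulus. Then $P\varphi=\varphi$ and $P_0\varphi=0$. Since $P_0$ commutes with $U$, Theorem \ref{t-main} shows that the limit in the statement equals $\E\,|u^\sharp(t)-P_0u^\sharp(t)|^2_{H_{\gamma_*}}$. By \eqref{incr}, this tends to $|\varphi|^2_{H_{\gamma_*}}>0$ as $t\downarrow0$.
\end{proof}

\begin{Remark}
When $\I\ne\emptyset$, even the averages $u_\e^\wedge$ need not converge to the solution of \eqref{graph}. Take $g=0$, $b(u)=|u|$ and $\varphi$ as in the last proof. Then $\bar u=0$, whereas $u_\e(t)^\wedge$ converges to
\[
u^\sharp(t)^\wedge=\int_0^t\bar S(t-s)\,|u^\sharp(s)|^\wedge\,ds=t\,|\varphi|^\wedge+o(t).
\]
In the extreme case $H(x)=|x|^2$, we have $\Gamma^\sharp=\R^2$ and $L^\sharp=\frac12\Delta$. The spectral measure of $\W^\sharp$ is then the average of $\mu$ over rotations.
\end{Remark}

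\section{Proof of Lemmas \ref{l-fixed} and \ref{l-unif}}\label{s-proofs}

\subsection{Proof of Lemma \ref{l-fixed}}

By the Minkowski inequality and \eqref{hb}, the norm of $v(t)$ in $L^p(\Omega;H_{\gamma_t})$ is bounded by a constant times the norm of $v$ in $\X_\e^{p,\la}$. So, by \eqref{mom} and interpolation, it is enough to treat $p=2$.

Let $u_\e^k$ be the Picard iterates of \eqref{mild}, with $u_\e^0=0$. They converge in $\X_\e^{4,\la_4}$ uniformly in $\e\ge0$. It therefore suffices to prove, by induction on $k$, that $u^k_\e(t)\to u_0^k(t)$ in $L^2(\Omega;H_{\gamma_*})$ for every $t>0$.

Assume this for $k$. The first two terms of $u_\e^{k+1}(t)$ converge by Corollary \ref{c-weight} and dominated convergence, because $b(u_0^k(s))$ is a function on $\Gamma^\sharp$. For the third, let $v_\e=g(u_\e^k)$. Then $v_\e\to v_0=Pv_0$ in every $L^2(\Omega\times(0,T)\times K_n)$. By \eqref{Fconv} and Lemma \ref{l-int}, $Z_\e^nv_\e(t)\to Z_0^nv_0(t)$ in measure on $\Omega\times K_m$. This family is bounded in $L^4(\Omega\times K_m)$, by Proposition \ref{p-Z} and \eqref{hb}, so it converges in $L^2(\Omega\times K_m)$. The uniform convergence in Proposition \ref{p-Z} lets us remove the index $n$. Finally, the contribution of $K_m^c$ is uniformly small for large $m$, by \eqref{hb}. \qed

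\subsection{A concentration inequality}

From now on we fix $p\ge16$, $\tau>0$ and $\e>0$. We work in the fixed frame and drop the index $\e$, so that $h=S^\la(\cdot)(1+\varphi^2)$.

Take $\la$ large enough that \eqref{mom} holds with the exponents $2$, $p$ and $2p$. By \eqref{k1} and \eqref{super}, we may also assume the following \emph{contraction property}. For every majorant $h'$ and $q\in\{2,p\}$, the sum of the two integral terms of the mild equation is a $\frac12$-Lipschitz function of $u$ for the norm $\sup\|\cdot\|_q/\sqrt{h'}$. This remains true if $g$ depends on $(t,x)$, with the same Lipschitz constant.

We first note that, for $0<\sigma<t\le T$,
\begin{equation}\label{cond}
\E\,[u(t,x)^2\,|\,\F_\sigma]\le c\,S^\la(t-\sigma)\big(1+u(\sigma)^2\big)(x).
\end{equation}
Indeed, restart the Picard iteration at time $\sigma$ from $u(\sigma)$. By the contraction property for $h$, the iterates converge to $u$. Given $\F_\sigma$, they are the iterates for a deterministic initial condition in $H_{\gamma_\sigma}$ and an independent noise. So \eqref{mom} applies to their limit.

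Let $\rho_t=e^{-c_0t}\kappa^{-5}\gamma_t$, and denote by $|\cdot|_{(t)}$ the norm of $H_{\rho_t}$. By Lemma \ref{l-nash} we can choose $c_0$ so that, for $s\le t$ and $\psi\geq0$,
\begin{equation}\label{rho}
\int\rho_t\,S^\la(t-s)\psi\le\int\rho_s\psi,\qquad|S(t-s)f|_{(t)}\le|f|_{(s)}.
\end{equation}

\begin{Lemma}\label{l-conc}
Let $\tau\le\sigma\le t\le t'\le T$, and let $\Psi\in L^p(\Omega;H_{\rho_{t'}})$ be $\F_\sigma$-measurable. Then $F=|S(t'-t)u(t)-\Psi|_{(t')}$ satisfies
\[
\|F-\E\,[F\,|\,\F_\sigma]\|_p\le c\,(t-\sigma)^{1/4},
\]
with $c$ independent of $\e$, $\sigma$, $t$, $t'$ and $\Psi$.
\end{Lemma}

\begin{proof}
We truncate $g$, and then bound the integrand in the martingale representation by means of a Cameron-Martin shift, in the manner of Bismut \cite{b}. We may assume $\sigma<t$.

For $L>0$, let $g_L(r,y,u)$ be $g(u)$ if $r\le\sigma$, and $g(u)$ truncated at $\pm L\sqrt{h(r,y)}$ if $r>\sigma$. Let $u^L$ be the corresponding solution, and define $F^L$ as $F$, with $u^L$ in place of $u$. We have $|g(u)-g_L(u)|\le g(u)^2/(L\sqrt h)$, and the $L^p$ norm of the right side is at most $c\sqrt h/L$. The contraction property gives $\|u-u^L\|_p\le c\sqrt h/L$, and so
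\begin{equation}\label{trunc}
\|F-F^L\|_p\le c/L .
\end{equation}
Write $F^L=\E\,[F^L|\F_\sigma]+\int_\sigma^t\W(dr,m(r))$, where $m$ is a predictable $\mathcal H$-valued process. We claim that
\begin{equation}\label{mbound}
\|m(r)\|_\mu\le c\,L\qquad\text{almost everywhere}.
\end{equation}

Let $f\in C_c^\infty$ with $\|f\|_\mu\le1$. Let $e_f$ be the smooth bounded function defined by $\int e_f\,\phi=\langle f,\phi\rangle_\mu$. For $r\ge\tau$ we have
\begin{equation}\label{ebound}
\int\rho_r\,h(r)\,e_f^2\le\sup_\phi\big\|\phi\sqrt{\rho_rh(r)}\big\|_\mu^2\le c,
\end{equation}
where $\phi$ ranges over compactly supported functions with $|\phi|_2\le1$. To check the last bound, recall from \eqref{nash} that $\int\rho_rh(r)\le c$ and $\rho_rh(r)\le c\,\kappa^{-5}/\tau$. In the short range case we use \eqref{short}. Otherwise, the supremum is at most $\vartheta(1)\sum_Q\sup_Q\rho_rh(r)$, where the sum is over a tiling by unit squares. This sum is bounded, because $\kappa^{-5}=(1+H)^{-5/4}$.

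Now let $r_0\in[\sigma,t)$, let $B\in\F_{r_0}$ have positive probability, and let $0\le a\in C_c^\infty((r_0,t))$. Shift the noise by $\alpha\,a(r)e_f(y)\,dr\,dy$, where $\alpha\in\R$. This does not affect $B$, $\Psi$, or the solution up to time $r_0$. The shifted solution $u^{L,\alpha}$ solves the equation with the additional drift $\alpha\,a\,e_f\,g_L(u^{L,\alpha})$.

For $\eta>0$, the function
\[
h'(r)=\eta\,h(r)+\int_0^ra(s)\,S^\la(r-s)\big[h(s)e_f^2\big]\,ds
\]
is a majorant. By the Cauchy-Schwarz inequality, the additional term in the mild equation is bounded by $|\alpha|\,L\,(|a|_1h')^{1/2}$. Under $\mathbf P(\cdot|B)$ the noise after time $r_0$ has unchanged law. Since $h'\ge\eta h$, the difference $u^{L,\alpha}-u^L$ has finite norm relative to $h'$. So the contraction property gives
\[
\E\,\big[|u^{L,\alpha}-u^L|^2(t,x)\,\big|\,B\big]\le c\,\alpha^2L^2\,|a|_1\,h'(t,x).
\]
We integrate against $\rho_t$, use \eqref{rho} and \eqref{ebound}, and let $\eta\to0$. For the shifted functional $F^{L,\alpha}$ this yields
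\[
\E\,\big[\one_B|F^{L,\alpha}-F^L|\big]\le c\,|\alpha|\,L\,|a|_1\,\mathbf P(B).
\]
By the Cameron-Martin formula, the derivative of $\E\,[\one_BF^{L,\alpha}]$ at $\alpha=0$ is
\[
\E\Big[\one_BF^L\int a(r)\,\W(dr,f)\Big]=\E\Big[\one_B\int a(r)\langle m(r),f\rangle_\mu\,dr\Big].
\]
Its modulus is therefore at most $cL|a|_1\mathbf P(B)$. The sets $B\times(r_0,r_1]$ form a semiring that generates the predictable $\sigma$-field on $(\sigma,t]$. Hence $|\langle m,f\rangle_\mu|\le cL$ almost everywhere. Letting $f$ run over a countable dense set proves \eqref{mbound}.

By \eqref{trunc}, \eqref{mbound} and the Burkholder-Davis-Gundy inequality,
\[
\|F-\E\,[F|\F_\sigma]\|_p\le c/L+c\,L\,(t-\sigma)^{1/2}.
\]
We conclude by taking $L=(t-\sigma)^{-1/4}$.
\end{proof}

\subsection{Proof of Lemma \ref{l-unif}}

Since $U$ is an isometry and $\gamma_*\le c\rho_t$, it suffices to estimate $|u(t)-S(t-s)u(s)|_{(t)}$. Fix $n\ge J$. For $s\in\delta_J\Z\cap[\tau,T]$, let
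\[
\mathbb T_s=\delta_n\Z\cap[s,s+2\delta_J)\cap[0,T],\qquad X_s=1+\max_{r\in\mathbb T_s}|u(r)|_{(r)} .
\]
Given $t\in\mathbb T_s$, we define
\[
t_j=\delta_j\lfloor t/\delta_j\rfloor,\qquad\sigma_j=\max(t_j-\delta_j,s)\qquad(J\le j\le n),\qquad t_{n+1}=\sigma_{n+1}=t .
\]
Both sequences are non-decreasing and lie in $\mathbb T_s$, and $\sigma_J=s$. Let
\[
Y_j=S(t_j-\sigma_j)u(\sigma_j)-S(t_j-s)u(s).
\]
Then $Y_j$ is $\F_{\sigma_j}$-measurable, $Y_J=0$, and $Y_{n+1}=u(t)-S(t-s)u(s)$. Moreover $Y_{j+1}=S(t_{j+1}-t_j)Y_j+B_j+M_j$, where
\[
B_j=\int_{\sigma_j}^{\sigma_{j+1}}S(t_{j+1}-r)\,b(u(r))\,dr,\qquad M_j=\int_{\sigma_j}^{\sigma_{j+1}}S(t_{j+1}-r)\,g(u(r))\,d\W(r).
\]

For $j<n$, either $M_j=0$ or all lags in $M_j$ belong to $[\delta_j^2,2\delta_j]$. For $j=n$ they belong to $(0,2\delta_n]$. Put $\beta_j=\beta(\delta_j)$ for $j<n$, and $\beta_n=\omega(\delta_n)$. By \eqref{sum}, $\sum_{j=J}^n\beta_j\le2\omega(\delta_J)$. We apply \eqref{k2} or \eqref{k3} conditionally on $\F_{\sigma_j}$, with time origin $\sigma_j$ and the majorant given by \eqref{cond}. By \eqref{rho}, \eqref{nash} and $\kappa\rho_t\le\gamma_t$,
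\[
\E\,\big[|M_j|_{(t_{j+1})}^2\,\big|\,\F_{\sigma_j}\big]\le c\,\beta_j\big(1+|u(\sigma_j)|_{(\sigma_j)}\big)^2+c\,\delta_j\int\gamma_{\sigma_j}\big(1+u(\sigma_j)^2\big).
\]

Let $y_j=|Y_j|_{(t_j)}$. Since $M_j$ has conditional mean zero, the cross term between $M_j$ and $S(t_{j+1}-t_j)Y_j$ vanishes in the conditional second moment. Therefore
\begin{equation}\label{rec}
y_{j+1}\le\big(y_j^2+c\,\beta_jX_s^2\big)^{1/2}+\zeta_j,
\end{equation}
where
\[
\zeta_j=\big|y_{j+1}-\E\,[y_{j+1}|\F_{\sigma_j}]\big|+\E\,\big[|B_j|_{(t_{j+1})}\big|\F_{\sigma_j}\big]+\Big(c\,\delta_j\int\gamma_{\sigma_j}\big(1+u(\sigma_j)^2\big)\Big)^{1/2}.
\]
By Lemma \ref{l-conc} and \eqref{mom}, $\|\zeta_j\|_p\le c\,\delta_j^{1/4}$. The variable $\zeta_j$ depends on $(s,t)$ only through $(s,t_{j+1})$, and this pair takes at most $c\,\delta_j^{-2}$ values. As $p\ge16$, the variable $\Xi=\sum_{j=J}^n\max_{s,t}\zeta_j$ satisfies
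\[
\|\Xi\|_p\le c\sum_{j\ge J}\delta_j^{1/4-2/p}\le c\,\delta_J^{1/8}.
\]
By induction, \eqref{rec} gives $y_{j+1}\le(c\sum_{i=J}^j\beta_i)^{1/2}X_s+\sum_{i=J}^j\zeta_i$. Hence, almost surely and for all $s$,
\begin{equation}\label{chain}
\max_{t\in\mathbb T_s}|u(t)-S(t-s)u(s)|_{(t)}\le c_1\,\omega(\delta_J)^{1/2}X_s+\Xi,
\end{equation}
where $c_1$ does not depend on $\e$, $J$ or $n$.

First fix $J$ so large that $c_1\omega(\delta_J)^{1/2}\le1/2$ and $\delta_J\le\tau$. By \eqref{rho} and \eqref{chain},
\[X_s\le2\big(1+|u(s)|_{(s)}+\Xi\big).\]
Summing over the finitely many $s$ and letting $n\to\infty$, we find that $\sup_{t\in\mathbb D\cap[2\tau,T]}|u(t)|_{(t)}$ is bounded in $L^p(\Omega)$, uniformly in $\e$. Since $\tau$ is arbitrary, the same holds on $\mathbb D\cap[\tau,T]$. So $\|\max_sX_s\|_p\le c$, uniformly in $\e$, $J$ and $n$.

We insert this bound in \eqref{chain}, now for arbitrary $J$, and let $n\to\infty$. We obtain
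\[
\sup_{\e>0}\|\Theta_{\e,J}\|_p\le c\,\big(\omega(\delta_J)^{1/2}+\delta_J^{1/8}\big),
\]
which tends to zero as $J\to\infty$. \qed

\end{document}
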